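\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\def\Hom{\textup{Hom}}
\def\End{\textup{End}}
\def\Ker{\textup{Ker}}

\begin{document}
\title[On lifting Jacobians and representations]{On lifting Jacobians and representations of the metacyclic groups $C_{p^s}\rtimes C_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf ABSTRACT.} Let $k$ be algebraically closed of characteristic $p$ and let $G=C_{p^s}\rtimes C_m$, where $p\nmid m$ and $C_m$ acts faithfully. Dang and Vasiu classified the $k[G]$-modules that lift to $W(k)[\zeta_{p^s}]$ and deduced that $H^0(X,\Omega_X)$ lifts for certain $G$-curves $X$ with $X/C_{p^s}$ rational. For $p$ odd and for every curve $X$ with a faithful action of $G$, we prove that the Hodge filtration and the principally polarized Jacobian of $X$ lift equivariantly to $W(k)[\zeta_{p^s}]$, even when the action on $X$ does not lift. In particular, the rationality obstruction of Dang and Vasiu always vanishes. For all $p$, we determine the reductions of the lattices in a prescribed representation of $G$, under an optimal hypothesis on the coefficient ring, and we extend the criterion to all cyclic blocks. We also show that every liftable $k[G]$-module lifts to $W(k)[\zeta_{p^2}]$, whatever $s$ is.

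\bigskip\noindent
{\bf KEY WORDS:} block, crystalline cohomology, curve, Jacobian, lattice, lift, and representation.

\bigskip\noindent
{\bf MSC 2020: 14F30, 14G17, 14H37, 14H40, 20C11, and 20C20.}

\section{Introduction}\label{S1}

Fix an algebraically closed field $k$ of characteristic $p>0$ and put $R_0:=W(k)$ and $d_0:=1$. For $i\ge1$ put $R_i:=R_0[\zeta_{p^i}]$ and $d_i:=p^{i-1}(p-1)$. Throughout, $R$ is the ring of integers of a finite extension $B$ of $R_0[\frac1p]$, with uniformizer $\upsilon$ and absolute ramification index $e(R)$. Subscripts such as $k$, $R$, and $B$ indicate extension of scalars. Modules are finitely generated, and curves are connected, smooth, and projective.

Let $H=\langle\tau\rangle$ have order $p^s>1$, let $\Sigma=\langle\sigma\rangle$ have order $m$ prime to $p$, and let
$$G:=H\rtimes_\chi\Sigma .$$
{\it Except in Example \ref{EX2}, the action $\chi$ of $\Sigma$ on $H$ is assumed to be faithful.} So $m\mid p-1$ and $\sigma\tau\sigma^{-1}=\tau^\zeta$ for a primitive $m$-th root of unity $\zeta\in\mathbb Z_p$.

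\begin{definition}
A lift to $R$ of a $k[G]$-module $V$ is an $R$-free $R[G]$-module $\mathcal V$ with an identification $\mathcal V_k=V$. If $\mathcal V_B\cong\mathcal C$, we call $V$ a reduction of the $B[G]$-module $\mathcal C$.
\end{definition}

{\bf Motivation.} Let $G$ act faithfully on a curve $X$ over $k$ and put $V_X:=H^0(X,\Omega_X)$. A lift of the action to $R$ yields a lift of $V_X$, so one may look for obstructions in $V_X$. By \cite{DV}, Thm.\ 1.2, the module $V_X$ has a lift $\mathcal V$ to $R_s$ with $\mathcal V^H=0$ if $X\to X/G$ is a Harbater--Katz--Gabber (HKG) cover, or if $m$ is even and $X/H\cong\mathbb P^1_k$. In the second case \cite{DV}, Cor.\ 12.3 gives a finer obstruction: it must be possible to choose $\mathcal V$ so that the $B[H]$-module $\mathcal V_B$ is defined over $\mathbb Q$. When this is possible is left open there.

Our first theorem removes the hypotheses on $X$, shows that this obstruction always vanishes, and lifts the Jacobian itself.

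\begin{theorem}\label{T1}
Let $G$ act faithfully on a curve $X$ over $k$. Then the following hold.

\medskip
{\bf (1)} If $R\supset R_{\min(s,2)}$, then $V_X$ has a lift $\mathcal V$ to $R$ such that $\mathcal V^H$ reduces to the subspace $V_{X/H}$.

\smallskip
{\bf (2)} If $p$ is odd and $R\supset R_s$, then $V_X\subset H^1_{\rm dR}(X)$ lifts to a $G$-stable Lagrangian direct summand $\mathcal V$ of the $R$-module $H^1_{\rm crys}(X/R_0)_R$. For each subgroup $\Delta$ of $G$, the rank of $\mathcal V^\Delta$ is the genus of $X/\Delta$. If $m$ is even, the $B[H]$-module $\mathcal V_B$ is defined over $\mathbb Q$.

\smallskip
{\bf (3)} If $p$ is odd and $R\supset R_s$, then the Jacobian of $X$, with its principal polarization and its action of $G$, lifts to a principally polarized abelian scheme over $R$ with an action of $G$.
\end{theorem}

For each $m\ge3$ the theorem applies to infinitely many actions that do not lift to characteristic $0$ (Example \ref{EX1}). It fails if $\chi$ is allowed to be arbitrary (Example \ref{EX2}). For $p=2$ the group $G$ is cyclic, so parts (2) and (3) hold for some $R$ by \cite{OW} and \cite{P}; we do not prove them for $R=R_s$ in that case.

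{\bf Invariants.} For a module $V$ over $k[\Sigma]$, $R[\Sigma]$, or $B[\Sigma]$ and $a\in\mathbb Z/m\mathbb Z$, let $V_a:=\Ker(\sigma-\zeta^a)$ and let $\ell_V(a)$ be its rank. For a $k[G]$-module $V$, let $V[j]$ be the submodule $\Ker\bigl((\tau-1)^j\bigr)$.

The non-trivial $p^s$-th roots of unity form $\nu:=\frac{p^s-1}{m}$ orbits under $\xi\mapsto\xi^\zeta$. On a $B[G]$-module $\mathcal C$, all members of an orbit have the same multiplicity as eigenvalues of $\tau$. We list these multiplicities, one for each orbit, as $n_1\ge\cdots\ge n_\nu\ge0$.

The main algebraic result of \cite{DV}, Thm.\ 1.5, decides for $R\supset R_s$ whether $V$ has a lift and whether it has one with $\mathcal V^H=0$. The next theorem determines all possible generic fibers.

\begin{theorem}\label{T2}
Let $\mathcal C$ be a $B[G]$-module on which $\tau$ has order $p^{s'}$.

\medskip
{\bf (1)} Suppose that $e(R)\ge d_{s'}$, as is the case if $R\supset R_s$. A $k[G]$-module $V$ is a reduction of $\mathcal C$ if and only if $\dim_kV=\dim_B\mathcal C$ and, for all $a\in\mathbb Z/m\mathbb Z$ and $0\le j\le\nu$,
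\begin{equation}\label{EQ1}
\ell_{V[mj]}(a)\ge\sum_{i=1}^jn_i\quad\textup{and}\quad
\ell_{V[mj+1]}(a)\ge\ell_{\mathcal C^H}(a)+\sum_{i=1}^jn_i.
\end{equation}

{\bf (2)} If $e(R)<d_{s'}$, then these conditions are necessary but not sufficient.
\end{theorem}

If only $\mathcal V^H$ is prescribed, the ring can be chosen independently of $s$.

\begin{theorem}\label{T3}
Suppose that $R\supset R_{\min(s,2)}$. Let $V$ be a $k[G]$-module and let $Z\subset V^H$ be a submodule. Then $V$ has a lift $\mathcal V$ to $R$ with $\mathcal V^H$ reducing to $Z$ if and only if $\ell_{V/Z}$ is constant and $V/Z$ has no non-zero projective summand.

Hence a module that lifts to some $R$ lifts to $R_{\min(s,2)}$, and both criteria of \cite{DV}, Thm.\ 1.5 hold with $R_{\min(s,2)}$ in place of $R_s$. If $s\ge2$ and $m\ge2$, one cannot replace $R_2$ by $R_1$.
\end{theorem}

Theorem \ref{T2} says that semicontinuity is the only constraint on reductions. In this form it extends to every cyclic block, and so to all blocks of a finite group with cyclic Sylow $p$-subgroups.

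\begin{corollary}\label{C1}
Let $\Gamma$ be a finite group, let $B$ contain a primitive $|\Gamma|$-th root of unity, and let $A$ be a block of $R[\Gamma]$ with cyclic defect groups. An $A_k$-module $V$ is a reduction of an $A_B$-module $\mathcal C$ of the same dimension if and only if
$$\dim_k\Hom_{A_k}(\mathcal L_k,V)\ge\dim_B\Hom_{A_B}(\mathcal L_B,\mathcal C)$$
for every $R$-free $A$-module $\mathcal L$ with $\mathcal L_k$ indecomposable.
\end{corollary}

{\bf On prior works.} The lifting of $k[G]$-modules was studied in \cite{KT}, whose criterion is corrected in \cite{DV}. The indecomposable liftable modules of cyclic blocks are classified in \cite{HNa}. A proof of Obus's conjecture, that the Katz--Gabber--Bertin (KGB) obstruction is the only obstruction to lifting local actions with cyclic Sylow $p$-subgroups, is announced in \cite{KR}; see also \cite{SO} for dihedral groups. This gives Theorem \ref{T1}(2) and (3) for some $R$ when the KGB obstruction vanishes at every point of $X$. We neither assume this vanishing nor use these works.

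Several of our tools are adapted from other sources. The arrangement of uniserial modules into cycles comes from \cite{DV}, Sects.\ 5 and 7. The induction through the quotient of $X$ by the subgroup of order $p$, using the surjectivity of the trace, is that of Garnek \cite{Ga}. The slice of Section \ref{S3} is a graded variant of those in \cite{MV}. Step 2 of Section \ref{S4} is a version of the equality of admissible and permissible sets for $\mathrm{GL}_n$ proved in \cite{HNg}. For $m$ even, Proposition \ref{P2} is a form of the topological flatness of symplectic local models (see \cite{Go}) with control of the ring. For $m$ odd a parity problem arises, akin to the spin condition for ramified unitary groups (see \cite{Sm}), and we have to show that it never obstructs modules that come from curves.

Sections \ref{S2} and \ref{S3} prepare the proofs of the results on modules, given in Sections \ref{S4} and \ref{S5}. Section \ref{S6} lifts Lagrangian submodules. Sections \ref{S7} to \ref{S9} prove Theorem \ref{T1}, and Section \ref{S10} gives examples.

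\section{Preliminaries on graded modules}\label{S2}

In $\mathbb Z_p[[x-1]]$ consider
$$t:=\frac1{p-1}\sum_{\delta\in\mu_{p-1}(\mathbb Z_p)}\delta^{-1}(x^\delta-1).$$
It is a unit multiple of $x-1$, and the substitution $x\mapsto x^\delta$ multiplies it by $\delta$. Let $f_0:=t$. For $i\ge1$ let $f_i\in\mathbb Z_p[t]$ be the Weierstrass polynomial of the $p^i$-th cyclotomic polynomial in $x$. It is Eisenstein of degree $d_i$, and its roots are the $t(\xi)$ with $\xi$ of order $p^i$. They are permuted by $\mu_{p-1}$, so $f_i\in\mathbb Z_p[t^{p-1}]$.

Setting $x=\tau$ we get $R[H]=R[t]/(f_0\cdots f_s)$ and $\sigma t=\zeta t\sigma$. Thus an $R[G]$-module is the same as a $\mathbb Z/m\mathbb Z$-graded $R[t]$-module killed by $f_0\cdots f_s$, with $t$ of degree $1$. We have $V[j]=\Ker(t^j)$.

For integers $x\le y$, the {\it segment} $[x,y)$ is $k[t]/(t^{y-x})$ with its generator in degree $x$. Every $k[G]$-module is a direct sum of segments of length at most $p^s$, and those of length $p^s$ are the projective ones. If $V=\oplus_i[x_i,y_i)$, then $\ell_V(a)-\ell_V(a-1)$ is the number of $x_i$ congruent to $a$ minus the number of $y_i$ congruent to $a$. So $\ell_V$ is constant if and only if the multisets $\{x_i\}$ and $\{y_i\}$ agree modulo $m$.

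\begin{lemma}\label{L1}
Let $0\to V'\to V\to V''\to0$ be an exact sequence of $k[G]$-modules. Let $\mathcal V'$ and $\mathcal V''$ be lifts of $V'$ and $V''$, killed by polynomials $g'$ and $g''$ with $g'g''\mid f_0\cdots f_s$. Then the sequence lifts to an extension of $\mathcal V''$ by $\mathcal V'$.
\end{lemma}

\begin{proof}
Split the sequence as one of graded vector spaces. The off-diagonal block of $t$ is a map $V''\to V'$ of degree $1$. Any lift of it of degree $1$ makes $\mathcal V'\oplus\mathcal V''$ a graded $R[t]$-module killed by $g'g''$.
\end{proof}

We will use the following standard device for $p$ odd.

\medskip
{\bf ($\sharp$)} Let $\Psi$ be an isomorphism of free modules with perfect hermitian or alternating forms over an $I$-adically complete ring. If $\Psi$ is an isometry modulo $I$ and $\Psi^\dagger$ is its adjoint, then $\Psi(\Psi^\dagger\Psi)^{-1/2}$, defined by the binomial series, is an isometry congruent to $\Psi$. It respects any grading or group action that $\Psi$ and the forms respect.

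\section{On specializations of lattices}\label{S3}

Let $d$ be a positive multiple of $m$ and let $F=\oplus_{i=1}^rR[t]e_i$ be graded, with $e_i$ of degree $x_i$. We treat two cases together.

In the {\it linear case}, a polynomial is {\it admissible} if it is monic of degree $d$ in $t$ and is a polynomial in $t^m$. A {\it type} is a tuple $\mathbf b=(b_1,\ldots,b_r)$ of integers with $0\le b_i\le d$.

In the {\it hermitian case}, $p$ is odd, $d$ is even, and we are given an involution $i\mapsto i^*$ of the indices with $x_i+x_{i^*}=1$ in $\mathbb Z/m\mathbb Z$. Admissible polynomials must in addition be even, and types must satisfy $b_i+b_{i^*}=d$. Write $\bar g(t):=g(-t)$. Let $h$ be the hermitian form on $F$, linear in the first variable, with $h(e_i,e_j)=1$ if $j=i^*$ and $0$ otherwise. It maps $F_a\times F_b$ to degree $a+b-1$. For $f$ admissible and $fF\subset L\subset F$, put $L^\perp:=\{y\in F\mid h(y,L)\subset(f)\}$.

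In both cases let $L_{\mathbf b}:=\oplus_it^{b_i}k[t]e_i$. The graded automorphisms of the $k[t]$-module $F_k/t^dF_k$, required to be unitary in the hermitian case, act on the Grassmannian of $F_k/t^dF_k$. We write $\mathbf b\preceq\mathbf c$ if $L_{\mathbf b}$ lies in the closure of the orbit of $L_{\mathbf c}$. This relation is transitive.

\begin{proposition}\label{P1}
Let $f\in R[t]$ be admissible, with all roots of valuation at least that of $\upsilon$. Let $\mathbf b\preceq\mathbf c$ be types. Let $g_i\in R[t^m]$ be monic divisors of $f$ of degree $c_i$ in $t$, with $g_i\bar g_{i^*}=\pm f$ in the hermitian case. Then there is a graded submodule $fF\subset\mathcal L\subset F$ reducing to $L_{\mathbf b}$, with $F/\mathcal L$ free over $R$, such that
$$(F/\mathcal L)_B\cong\oplus_i\bigl(B[t]/(g_i)\bigr)e_i$$
as graded modules, and such that $\mathcal L=\mathcal L^\perp$ in the hermitian case.
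\end{proposition}

\begin{proof}
{\bf Step 1: three schemes.} Let $\mathbb A$ be the affine space over $R$ of admissible polynomials and let $D:=\mathrm{diag}(t^{b_i})$. For an $R$-algebra $S$ and $\mathfrak f\in\mathbb A(S)$, we define the $S$-points above $\mathfrak f$ of three $\mathbb A$-schemes of finite type.
\begin{itemize}
\item For $\mathcal Q$, they are the graded $S[t]$-submodules $\mathfrak fF_S\subset L\subset F_S$ with $F_S/L$ projective over $S$.
\item For $\mathcal G$, they are the graded $S[t]$-automorphisms of $F_S/\mathfrak fF_S$.
\item For $\mathcal S$, they are the matrices $P\in1+t^{-1}\mathrm M_r(S[t^{-1}])$ that preserve the grading and satisfy $\mathfrak fF_S\subset PDF_S\subset F_S$.
\end{itemize}
The scheme $\mathcal Q$ is closed in a Grassmannian bundle. The group $\mathcal G$ is open in a vector bundle, hence smooth. If $PD$ is a polynomial matrix, then the $t^le_i$ with $0\le l<b_i$ and the $t^lPDe_i$ with $l\ge0$ form an $S$-basis of $F_S$. So $F_S/PDF_S$ is free, $\mathcal S$ is closed in an affine space, and there is a morphism
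$$\Theta:\mathcal G\times_{\mathbb A}\mathcal S\to\mathcal Q,\qquad(\gamma,P)\mapsto\gamma PDF_S.$$
Let $\lambda\in\mathbb G_m$ act on all these schemes by the substitution $t\mapsto t/\lambda$, with $\mathfrak f$ sent to $\lambda^d\mathfrak f(t/\lambda)$. Then $\Theta$ is equivariant.

{\bf Step 2: $\Theta$ is smooth.} Let $I\subset S$ be an ideal with $I^2=0$ and let $L\in\mathcal Q(S)$ reduce to $\Theta(\gamma_0,P_0)$ modulo $I$. After lifting $\gamma_0$ we may assume that $\gamma_0=1$. Lift the columns of $P_0D$ to homogeneous elements of $L$. They generate $L$, because $L\cap IF_S=IL$. Their matrix has the form $(P_1+\epsilon)D$ with $P_1\in1+t^{-1}\mathrm M_r(S[t^{-1}])$ and $\epsilon\in\mathrm M_r(I[t])$. Let $\eta\in\mathrm M_r(I[t])$ be the polynomial part of $\epsilon P_1^{-1}$, expanded in powers of $t^{-1}$. Then
$$P:=(1-\eta)(P_1+\epsilon)=P_1+(\epsilon P_1^{-1}-\eta)P_1$$
lies in $1+t^{-1}\mathrm M_r(S[t^{-1}])$, and $PDF_S=(1-\eta)L$. All these matrices preserve the grading. So $(1+\eta,P)$ lifts $(1,P_0)$ and maps to $L$.

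{\bf Step 3: the involution.} In the hermitian case, consider the involutions
$$L\mapsto L^\perp,\qquad\gamma\mapsto(\gamma^\dagger)^{-1},\qquad P\mapsto t^{-d}\mathfrak f\,(P^\dagger)^{-1}.$$
As $D^\dagger=\mathrm{diag}(\pm t^{d-b_i})$, we have $(PDF_S)^\perp=t^{-d}\mathfrak f\,(P^\dagger)^{-1}DF_S$. So the third involution preserves $\mathcal S$, and $\Theta$ commutes with the involutions. They also commute with $\mathbb G_m$. As $2$ is invertible, $\Theta$ induces a smooth morphism of the fixed point schemes (\cite{E}, Prop.\ 3.5). In the hermitian case we now replace $\mathcal Q$, $\mathcal G$, and $\mathcal S$ by these fixed point schemes.

{\bf Step 4: rescaling.} The image $O$ of $\Theta$ is open, is stable under $\mathcal G$ and $\mathbb G_m$, and contains $L_{\mathbf b}=\Theta(1,1)$. Hence it contains $L_{\mathbf c}$.

By the hypothesis on the roots, $\tilde f:=\upsilon^{-d}f(\upsilon t)$ and $\tilde g_i:=\upsilon^{-c_i}g_i(\upsilon t)$ lie in $R[t]$. So $\tilde L:=\oplus_i\tilde g_iR[t]e_i$ is a point of $\mathcal Q(R)$ above $\tilde f$. We have $\lim_{\lambda\to0}\lambda\cdot\tilde L_k=L_{\mathbf c}$, and therefore $\tilde L_k\in O$. By smoothness and Hensel's lemma, $\tilde L=\Theta(\gamma,P)$ for an $R$-point $(\gamma,P)$.

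The matrix $P(t/\upsilon)$ has entries in $R[t^{-1}]$ and is congruent to $1$ modulo $\upsilon$. It defines a $B$-point of $\mathcal S$ above $f$ with integral coordinates, hence an $R$-point. Put $\mathcal L:=P(t/\upsilon)DF$. It reduces to $L_{\mathbf b}$, and $\gamma(t/\upsilon)$ carries $\mathcal L_B$ to $\oplus_ig_iB[t]e_i$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Let $\mathcal V$ be a lift of $V$ with $\mathcal V_B\cong\mathcal C$. To prove (\ref{EQ1}) we may enlarge $R$ so that it contains $R_s$. Let $\xi_i$ belong to the $i$-th orbit and put
\begin{equation}\label{EQ2}
\Pi_j:=\prod_{i=1}^j\bigl(t^m-t(\xi_i)^m\bigr).
\end{equation}
The kernels of $\Pi_j$ and $t\Pi_j$ on $\mathcal V$ are graded $R$-direct summands. Their ranks in degree $a$ are the right-hand sides of (\ref{EQ1}), and their reductions lie in $V[mj]$ and $V[mj+1]$. So (\ref{EQ1}) is necessary.

The module $V$ with trivial action of $H$ and $\ell_V=\ell_{\mathcal C}$ satisfies (\ref{EQ1}). If it is a reduction of $\mathcal C$, then $(\tau-1)/\upsilon$ preserves a lattice, which forces $e(R)\ge d_{s'}$. This proves part (2).

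Now let $e(R)\ge d_{s'}$ and let $V$ satisfy the conditions of part (1). The second inequality for $j=\nu$ and the equality of dimensions give $\ell_V=\ell_{\mathcal C}$.

{\bf Step 1: removing $\mathcal C^H$.} Put $z:=\ell_{\mathcal C^H}$. By (\ref{EQ1}) for $j=0$, we can choose $Z_a\subset V[1]_a$ of dimension $z(a)$ that is comparable, for inclusion, with every member of the flag $(V[1]\cap t^iV)_a$, $i\ge0$. Let $Z:=\oplus_aZ_a$ and $U:=V/Z$. The space $(V[1]\cap t^{mj}V)_a$ has dimension $\ell_{V[mj+1]}(a)-\ell_{V[mj]}(a)$. Therefore
\begin{equation}\label{EQ3}
\begin{split}
\ell_{U[mj]}(a)&=\ell_{V[mj]}(a)+\dim(Z\cap t^{mj}V)_a-z(a)\\
&=\min\bigl(\ell_{V[mj]}(a),\,\ell_{V[mj+1]}(a)-z(a)\bigr)\ge n_1+\cdots+n_j.
\end{split}
\end{equation}
Also $\ell_U$ is constant with value $n_1+\cdots+n_\nu$. As $Z$ is a reduction of $\mathcal C^H$, by Lemma \ref{L1} it suffices to show that $U$ is a reduction of $\mathcal C':=\mathcal C/\mathcal C^H$. We may assume that $U\ne0$.

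{\bf Step 2: a comparison of ranks.} Write $U=\oplus_{i=1}^r[x_i,y_i)$ with $0\le x_i<m$ and $y_1\ge\cdots\ge y_r$. Let $\mu_i$ be the number of $j$ with $n_j\ge i$. By (\ref{EQ3}) for $j=1$ we have $r\ge n_1$, so $\mu_i=0$ for $i>r$. Put
$$U':=\oplus_{i=1}^r[x_i,x_i+m\mu_i).$$
Then $\ell_{U'}=\ell_U$. For $b\in\mathbb Z$, the Jordan blocks of $t^m$ on $U_b$ have sizes
$$\lambda_i(b)=\Big\lfloor\frac{b-x_i}m\Big\rfloor-\Big\lfloor\frac{b-y_i}m\Big\rfloor .$$
Inequality (\ref{EQ3}) says that $\sum_i\max(\lambda_i(b)-j,0)\le\sum_i\max(\mu_i-j,0)$. Taking $j=\mu_q$, we see that the sum of any $q$ of the $\lambda_i(b)$ is at most $\mu_1+\cdots+\mu_q$.

Let $0\le a<m$ and $b\ge a$, and put $\alpha_i:=\lfloor\frac{a-x_i}m\rfloor\in\{0,-1\}$. The rank of $t^{b-a}$ on $U_a$ is the sum of the positive parts of the integers $\alpha_i-\lfloor\frac{b-y_i}m\rfloor$. Such an integer is $\ge0$ if $y_i>b$ and is $\le0$ otherwise. So, if $q$ is the number of $i$ with $y_i>b$, the rank equals
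$$\sum_{i=1}^q\Big(\alpha_i-\Big\lfloor\frac{b-x_i}m\Big\rfloor+\lambda_i(b)\Big)\le\sum_{i=1}^q\Big(\alpha_i-\Big\lfloor\frac{b-x_i-m\mu_i}m\Big\rfloor\Big).$$
The right-hand side is at most the rank of $t^{b-a}$ on $U'_a$. As $\Hom([a,b),U)$ is the kernel of $t^{b-a}$ on $U_a$, we get $\dim\Hom(E,U)\ge\dim\Hom(E,U')$ for every $k[G]$-module $E$.

{\bf Step 3: specialization.} For modules of equal dimension over a representation-finite algebra, these inequalities imply that $U$ lies in the closure of the orbit of $U'$ in the variety of module structures (Zwara \cite{Z}).

Take $d:=m\mu_1$, $b_i:=y_i-x_i$, and $c_i:=m\mu_i$ in the linear case of Section \ref{S3}. All structures in the orbit closure are killed by $t^d$. Near $U$, the generators of the segments of $U$, projected to the degrees $x_i$, remain generators. This gives a morphism from a neighborhood of $U$ in the orbit closure to the Grassmannian of $F_k/t^dF_k$, sending $U$ to $L_{\mathbf b}$. It sends structures isomorphic to $U'$ into the orbit of $L_{\mathbf c}$, because two surjections from a projective module onto the same module over the algebra $k[G]/(t^d)$ differ by an automorphism. So $\mathbf b\preceq\mathbf c$.

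As $t$ is invertible on $\mathcal C'$, this graded module is determined by the semisimple operator $t^m$ on $\mathcal C'_0$. Its invariant factors $g_i\in R[t^m]$ have degree $\mu_i$ in $t^m$. Thus $\mathcal C'\cong\oplus_i(B[t]/(g_i))e_i$, whatever the degrees of the $e_i$ are. As $e(R)\ge d_{s'}$, Proposition \ref{P1} applies with $f=g_1$. Then $F/\mathcal L$ is the required lift of $U$.\qed

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C1}}\label{S5}

{\bf Proof of Theorem \ref{T3}.} For a lift $\mathcal V$ over any $R$, the module $\mathcal V/\mathcal V^H$ is killed by $f_1\cdots f_s$ and $t$ is injective on it. So the conditions are necessary for every $R$. For sufficiency we may assume that $Z=0$, by Lemma \ref{L1}, and that $R=R_{\min(s,2)}$.

View $f_1,\ldots,f_s$ as polynomials in $T:=t^m$. The roots of $f_i$ correspond Galois equivariantly to $(\mathbb Z/p^i\mathbb Z)^\times/\langle\zeta\rangle$. Hence, for $1\le n\le i$, the polynomial $f_i$ has over $R_n$ exactly $d_n/m$ irreducible factors, each of degree $p^{i-n}$.

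Write $f_1\cdots f_s=(T-c)g$ with $T-c$ dividing $f_1$. If $s\le2$, then $g$ splits over $R$. If $s>2$, its irreducible factors have degrees $1,p,\ldots,p^{s-2}$, and each of these degrees occurs at least $p$ times. In either case, when the degrees are listed increasingly, each is at most one more than the sum of the previous ones. So $g$ has a monic divisor in $R[T]$ of every degree from $0$ to $\nu-1$.

Write $V=\oplus_i[x_i,y_i)$ and $y_i-x_i=mq_i+r_i$ with $1\le r_i\le m$. As no summand is projective, $q_i\le\nu-1$. So the submodule $V':=\oplus_i[x_i+r_i,y_i)$ lifts to a direct sum of cyclic modules killed by $g$. The quotient $V/V'$ is killed by $T$ and $\ell_{V/V'}$ is constant. By Theorem \ref{T2} with $s'=1$, it is a reduction of a direct sum of copies of $B[t]/(t^m-c)$. Lemma \ref{L1} now gives a lift of $V$ with $\mathcal V^H=0$.

Finally, let $s,m\ge2$. The segment $[0,p-1+m)$ lifts to $R_2$. A lift to $R_1$ would be generated by one homogeneous element. Its annihilator would be generated by a divisor of $f_1\cdots f_s$ in $R_1[T]$ of degree $\frac{p-1}m+1$. This degree exceeds that of $f_1$ and is less than $p$, while all other irreducible factors have degree at least $p$. So there is no such lift.\qed

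\medskip
{\bf Proof of Corollary \ref{C1}.} The inequalities are necessary because $\Hom_A(\mathcal L,\mathcal V)_k$ embeds in $\Hom_{A_k}(\mathcal L_k,V)$. For $A=R[G]$ they are sufficient: applied to $R[t]/(\Pi_j)$ and $R[t]/(t\Pi_j)$ with generator in degree $a$ (see (\ref{EQ2})), they give (\ref{EQ1}).

In general, the inequalities for projective $\mathcal L$ and the equality of dimensions show that $V$ and $\mathcal C$ have the same Brauer character. This settles defect zero. Otherwise, $A$ is derived equivalent to $R[G]$, where $H$ is a defect group and $\Sigma$ is the inertial quotient (\cite{Li}, \cite{Ro}). Hence there is a stable equivalence of Morita type. That is, there are biadjoint exact functors $\alpha$, from $A$-modules to $R[G]$-modules, and $\beta$, given by bimodules that are projective on each side, such that $\beta\alpha\cong\mathrm{id}\oplus(\mathcal P\otimes_A-)$ for a projective bimodule $\mathcal P$, and likewise for $\alpha\beta$.

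Projective summands of the reduction of a lattice lift to summands of the lattice. So if $\mathcal L$ is an $R[G]$-lattice with indecomposable reduction, then $\beta\mathcal L$ is a direct sum of lattices with indecomposable reductions. By adjunction, $\alpha V$ and $\alpha\mathcal C$ satisfy the inequalities. They have equal dimensions, by exactness and the equality of Brauer characters. Thus $\alpha V$ is a reduction of $\alpha\mathcal C$.

Applying $\beta$, we see that $V\oplus(\mathcal P\otimes V)$ is a reduction of $\mathcal C\oplus(\mathcal P\otimes\mathcal C)$. The module $\mathcal P\otimes V$ is projective. By the equality of Brauer characters, its projective lift has generic fiber $\mathcal P\otimes\mathcal C$. Splitting off this lift leaves a lattice in $\mathcal C$ that reduces to $V$.\qed

\section{On lifts of Lagrangian submodules}\label{S6}

In this section $p$ is odd, $R\supset R_s$, $f:=f_s$, and $d:=d_s$. We use the hermitian case of Section \ref{S3}.

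\begin{lemma}\label{L2}
Let $N$ be an $R[G]$-module that is free over $R[t]/(f)$ and has a perfect alternating $G$-invariant $R$-bilinear form $\langle\,,\rangle$. Let $W\subset N_k$ be a $G$-stable Lagrangian. Then for suitable $F$ and $\mathbf b$ there is a graded isomorphism $N\cong F/fF$ under which $W=L_{\mathbf b}/t^dF_k$ and $\langle y,y'\rangle$ is the coefficient of $t^{d-1}$ in $h(y,y')\bmod f$.
\end{lemma}

\begin{proof}
Let $\rho:R[t]/(f)\to R$ be the coefficient of $t^{d-1}$. The pairing $\rho(gg')$ is perfect and $\rho(\bar g)=-\rho(g)$. The adjoint of $t$ for $\langle\,,\rangle$ is $-t$. So the rule $\rho(g\,h(y,y'))=\langle gy,y'\rangle$ defines a perfect hermitian form $h$ on $N$ that maps $N_a\times N_b$ to degree $a+b-1$. It suffices to find the desired basis of $N_k$, since by ($\sharp$) it lifts to $N$. We use induction on the rank.

Let $b$ be maximal with $W\subset t^bN_k$. By duality $t^{d-b}N_k\subset W$, so $b\le d/2$. If $b=d/2$, then $W=t^{d/2}N_k$. The symmetric form on $N_k/tN_k$ has a homogeneous basis with Gram matrix of the required shape, and we lift it by ($\sharp$).

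Let $b<d/2$. Choose homogeneous $e$ and $e'$ with $t^be\in W$ and $h(e,e')=1$. Then $h(e,e)\in(t^{d-2b})$. By Hensel's lemma, the equation $h(e,e)+2\alpha+\alpha^2h(e',e')=0$ has an even solution $\alpha\in(t^{d-2b})$, homogeneous of the same degree as $h(e,e)$. Replacing $e$ by $e+\alpha e'$ makes $e$ isotropic and keeps $t^be$ in $W$. Rescale $e'$ so that $h(e,e')=1$ again, and replace it by $e'-\frac12h(e',e')e$ to make it isotropic.

For $w\in W$ we have $h(w,e')\in(t^b)$ and $h(w,e)\in(t^{d-b})$. So $W$ is the direct sum of the submodule generated by $t^be$ and $t^{d-b}e'$ and of a Lagrangian in the orthogonal complement of $e$ and $e'$. The induction hypothesis applies to the latter.
\end{proof}

Here $W\cong\oplus_i[x_i+b_i,x_i+d)$. So $\ell_W$ is constant exactly when $\mathbf b$ is {\it balanced}, by which we mean that the multisets $\{x_i\}$ and $\{x_i+b_i\}$ in $\mathbb Z/m\mathbb Z$ agree. For $m$ odd, call an index $l$ {\it central} if
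$$2x_l=1\quad\textup{and}\quad\tfrac{m-1}2\le b_l\le d-\tfrac{m-1}2 .$$

\begin{lemma}\label{L3}
In each case below we have $\mathbf b\preceq\mathbf c$, where the type $\mathbf c$ differs from $\mathbf b$ only in the stated entries and in the entries paired with them by $*$.

\medskip
{\bf (1)} The indices $i,j,i^*,j^*$ are distinct and $x_j=x_i+b_i$. Here $(c_i,c_j)$ is $(b_i+b_j,0)$ if $b_i+b_j\le d$, and is $(b_i+b_j-d,d)$ otherwise.

\smallskip
{\bf (2)} We have $i\ne i^*$ and $x_{i^*}=x_i+b_i$, and $n\in\{0,m\}$ is such that $n\le b_i\le d-n$ and $b_i-n$ is odd. Here $c_i=d-n$.

\smallskip
{\bf (3)} The integer $m$ is odd, there is a central index $l$, $x_{i^*}=x_i+b_i$, and $b_i$ is even with $0<b_i<m$. Here $c_i=d$.
\end{lemma}

\begin{proof}
For (1), the second case is the first one applied to $i^*$ and $j^*$. So let $b_i+b_j\le d$. In the isotropic summand spanned by $e_i$ and $e_j$, take the submodule generated by $t^{b_i}e_i-\lambda e_j$ and $t^{b_j}e_j$, with $\lambda\in k$. Its colength is independent of $\lambda$. For $\lambda\ne0$ it is the image of the submodule generated by $t^{b_i+b_j}e_i$ and $e_j$ under the graded automorphism $e_j\mapsto e_j-\lambda^{-1}t^{b_i}e_i$. On the span of $e_{i^*}$ and $e_{j^*}$ take the annihilator modulo $t^d$ and the contragredient automorphism. Letting $\lambda\to0$ gives (1).

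For (2), use the generators $t^{b_i}e_i-\lambda t^ne_{i^*}$ and $t^{d-b_i}e_{i^*}$. For $\lambda\neq0$ they generate the image of the submodule generated by $t^{d-n}e_i$ and $t^ne_{i^*}$ under $e_{i^*}\mapsto e_{i^*}-\lambda^{-1}t^{b_i-n}e_i$. This automorphism is graded, and it is unitary because $b_i-n$ is odd.

For (3), write $b_i=2\beta$. Then $x_l=x_{l^*}=x_i+\beta$, so $l\notin\{i,i^*\}$. Let $v$ be a scalar multiple of $e_l+e_{l^*}$ with $h(v,v)=2$. Let $E$ be the span of the $e_j$ with $j\ne i,i^*$ and let $L_E:=L_{\mathbf b}\cap E$. As $l$ is central, $h(L_E,v)\subset(t^\beta)$ and $t^{d-\beta}v\in L_E$. With $\alpha:=\lambda^{-1}t^\beta$, the rules
$$e_i\mapsto e_i,\qquad e_{i^*}\mapsto e_{i^*}+\alpha v-\alpha\bar\alpha e_i,\qquad y\mapsto y-\bar\alpha h(y,v)e_i\quad(y\in E)$$
define a graded unitary automorphism $\gamma$. Modulo $t^d$, the module $\gamma L_{\mathbf c}$ contains
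\begin{align*}
\lambda^2\gamma(e_{i^*})&=\lambda^2e_{i^*}+\lambda t^\beta v\pm t^{2\beta}e_i,\\
\gamma\bigl(t^{d-2\beta}(e_{i^*}-\alpha v)\bigr)&=t^{d-2\beta}e_{i^*},\\
\gamma\bigl(y-\alpha^{-1}h(y,v)e_{i^*}\bigr)&=y-h(y,v)v-\lambda t^{-\beta}h(y,v)e_{i^*}\qquad(y\in L_E).
\end{align*}
So its limit for $\lambda\to0$ contains the image of $L_{\mathbf b}$ under the graded unitary reflection $y\mapsto y-h(y,v)v$. The two have the same colength, hence are equal.
\end{proof}

\begin{proposition}\label{P2}
Let $\mathbf b$ be balanced. Suppose that $m$ is even, or that $m=1$, or that there is a central index. Then $L_{\mathbf b}$ is the reduction of a graded submodule $fF\subset\mathcal L\subset F$ with $F/\mathcal L$ free over $R$ and $\mathcal L=\mathcal L^\perp$.
\end{proposition}

\begin{proof}
We first find $\mathbf c\succeq\mathbf b$ with all entries divisible by $m$; we may assume that $m>1$. If $i=i^*$, then $m$ is odd and divides $b_i=d/2$. Set such indices aside.

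Starting from any remaining index $i_1$, choose $i_2,i_3,\ldots$ with $x_{i_{j+1}}=x_{i_j}+b_{i_j}$, so that all $i_j$ and $i_j^*$ are distinct. Stop at $i_q$ as soon as $y:=x_{i_q}+b_{i_q}$ lies in $\{x_{i_1},1-x_{i_1}\}$. Until then the sequence can be continued. Indeed, among the $2q$ indices used, more satisfy $x_i+b_i=y$ than $x_i=y$, so an unused index has $x_i=y$. When we stop, the $2q$ indices form a balanced set, and so do the others. Repeating this, we partition the indices into such {\it cycles}. If there is a central index, fix one, $l$; if $l\ne l^*$, begin the partition with $i_1=l$.

Within a cycle, apply Lemma \ref{L3}(1) to $(i_1,i_2),\ldots,(i_1,i_q)$ in turn. The entries at $i_2,\ldots,i_q$ become $0$ or $d$. The new entry $b$ at $i:=i_1$ satisfies $m\mid b$ or $x_{i^*}=x_i+b$. Suppose that $m\nmid b$. Exchanging $i$ and $i^*$ if necessary, we may assume that $b\le d/2$. There are three possibilities.
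\begin{itemize}
\item If $b$ is odd, apply Lemma \ref{L3}(2) with $n=0$. This always happens for $m$ even, since $b\equiv1-2x_i\pmod m$.
\item If $b$ is even and $b>m$, apply Lemma \ref{L3}(2) with $n=m$.
\item If $b$ is even and $b<m$, apply Lemma \ref{L3}(3).
\end{itemize}
We treat the cycle that begins with $l$ last, so that $l$ stays central while it is needed. For that cycle $x_{i_1}=1-x_{i_1}$, and hence $m\mid b$. This gives $\mathbf c$.

Over $R$, the even polynomial $f$ is a product of distinct factors $t^m-c$ with $c\neq0$. For each pair $\{i,i^*\}$ with $i\ne i^*$, let $g_i$ be a product of $c_i/m$ of them and let $g_{i^*}:=\pm f/\bar g_i$. If $i=i^*$, then $m$ is odd and the factors come in pairs $t^m\pm c$; let $g_i$ be the product of one factor from each pair. Now apply Proposition \ref{P1}.
\end{proof}

\section{Actions of $G$ on curves. Part I: cohomology}\label{S7}

Let $G$ act faithfully on $X$; we let it act on the left on functions and on cohomology. Put $Y:=X/H$ and $M:=H^1_{\rm crys}(X/R_0)$. The cup product on $M$ is perfect, alternating, and $G$-invariant, and $V_X$ is Lagrangian in $M_k=H^1_{\rm dR}(X)$. For a subgroup $\Delta$, pullback identifies $H^1_{\rm crys}(X/\Delta)[\frac1p]$ with $M[\frac1p]^\Delta$ (see the proof of \cite{DV}, Prop.\ 10.1(1)).

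Let $C\subset H$ have order $p$, let $\pi:X\to X':=X/C$ be the quotient, and put $M':=H^1_{\rm crys}(X'/R_0)$. As before, $f=f_s$ and $d=d_s$. The norm element of $C$ is a unit multiple of $f$. In inductions on $s$ we allow $s=0$.

For $1\ne g\in\Sigma$, the Brauer character of $V_X$ at $g$ is
\begin{equation}\label{EQ4}
1+\sum_{g(P)=P}\frac{\theta_P}{1-\theta_P},
\end{equation}
where $\theta_P$ is the Teichm\"uller lift of the eigenvalue of $g$ on the cotangent line at $P$. This is Eichler's trace formula, applied to a lift of the tame action of $\Sigma$.

\begin{lemma}\label{L4}
The functions $\ell_{V_X}-\ell_{V_{X'}}$ and $\ell_{V_X}-\ell_{V_Y}$ are constant.
\end{lemma}

\begin{proof}
Let $1\ne g\in\Sigma$ fix a point of $X'$. The fiber above it is either a point or a $C$-torsor on which $g$ acts affinely with linear part $\neq1$. So it contains exactly one fixed point $P$. The eigenvalue at $\pi(P)$ is $\theta_P$ or $\theta_P^p$, and these are equal as $m\mid p-1$. By (\ref{EQ4}), the Brauer characters of $V_X$ and $V_{X'}$ agree on $\Sigma\setminus\{1\}$. This proves the first claim, and the second follows by induction.
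\end{proof}

{\bf Proof of Theorem \ref{T1}(1).} The norm element of $H$ acts on $V_X$ as the trace to $V_Y$. So it kills $V_X/V_Y$, which therefore has no projective summand. Apply Lemma \ref{L4} and Theorem \ref{T3} with $Z=V_Y$.\qed

\medskip
The next two lemmas are close to results of \cite{Ga}; we include short proofs.

\begin{lemma}\label{L5}
Suppose that $\pi$ is ramified. Then the following hold.

\medskip
{\bf (1)} The map $\pi^*$ identifies $M'$ with $fM$, which is an $R_0$-direct summand of $M$. Moreover $V_{X'}=t^dV_X$.

\smallskip
{\bf (2)} Let $n$ be the rank of $\Ker(f:M\to M)$ over the discrete valuation ring $R_0[t]/(f)$. Then $t$ has $n$ Jordan blocks on $M_k$, all of size at least $d$.
\end{lemma}

\begin{proof}
Suppose that the class of a repartition $(r_Q)$ in $H^1(X',\mathcal O)$ vanishes on $X$. Then there is a rational function $y$ on $X$ with $y-r_Q$ regular above $Q$ for all $Q$. For $c\in C$, the function $c(y)-y=c(y-r_Q)-(y-r_Q)$ is everywhere regular, and it vanishes at a fixed point of $C$. So $y$ is $C$-invariant and the class is zero.

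Thus $\pi^*$ is injective on $H^1(X',\mathcal O)$. It is injective on $V_{X'}$ too, hence on $M'_k$. By duality, the traces $V_X\to V_{X'}$ and $\pi_*:M\to M'$ are surjective. As $\pi^*\pi_*$ is the norm of $C$, we get (1). By (1), the reduction of $\Ker(f)$ is $M_k[d]$. So $M_k[d]$ is free of rank $n$ over $k[t]/(t^d)$, which gives (2).
\end{proof}

\begin{lemma}\label{L6}
We have $H^1\bigl(G,\End_{R_0}(M)\bigr)=0$.
\end{lemma}

\begin{proof}
We may replace $G$ by $H$. The $p$-torsion of this group is the cokernel of the injection $\End_H(M)_k\to\End_H(M_k)$. So we have to show that the rank of $\End_H(M)$ equals the dimension of $\End_H(M_k)$. The rank is the sum of the squares of the multiplicities of the eigenvalues of $t$. The dimension is $\sum_j(\dim M_k[j]/M_k[j-1])^2$.

If $\pi$ is ramified, then by Lemma \ref{L5} both numbers exceed those for $M'$ by $dn^2$, and we conclude by induction on $s$. Otherwise $H$ acts freely. Then $V_X\cong k\oplus k[H]^{g-1}$ by Tamagawa's theorem \cite{T}, where $g$ is the genus of $Y$. So $M_k$, and hence $M$, has a free summand of rank $2g-2$ over the group ring, with a complement of rank $2$. As $M^H$ has rank $2g$, the complement is trivial. Thus $M$ is a permutation module, and the equality holds.
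\end{proof}

\section{Actions of $G$ on curves. Part II: the case of odd $m$}\label{S8}

Suppose that $\pi$ is ramified and put $W:=V_X/V_{X'}=V_X/t^dV_X$. The following proposition supplies the hypothesis of Proposition \ref{P2} when $m$ is odd.

\begin{proposition}\label{P3}
Let $m\ge3$ be odd. Let $F$ and $\mathbf b$ be as in the hermitian case, with $W\cong L_{\mathbf b}/t^dF_k$. If there is no central index, then the $x_i$ lift to $\tilde x_i\in\mathbb Z/2m\mathbb Z$ so that $\tilde x_i+\tilde x_{i^*}=1$ and $\mathbf b$ is balanced modulo $2m$.
\end{proposition}

\begin{proof}
Note that $2m\mid p-1$.

{\bf Step 1: local invariants.} Let $Q\in Y$ be a branch point of $X\to Y$, with inertia group of order $p^n$, lower jumps $l_1<\cdots<l_n$, and largest upper jump $u$. We have $p\nmid l_n$, $u\ge p^{n-1}l_1$, and
\begin{equation}\label{EQ5}
p^{n-1}u=l_n+(p-1)\sum_{i<n}l_ip^{n-1-i}
\end{equation}
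(see \cite{DV}, Sect.\ 9). For $c=\sum_{i=1}^n\gamma_ip^{i-1}$ with digits $0\le\gamma_i<p$, put $\psi(c):=\sum_i\gamma_il_i/p^i$. For $j\in\mathbb Z$ put
$$w(Q,j):=p^{s-n}\cdot\big|\{c\mid p^{n-1}\le c<p^n,\ \psi(c)>j\}\big|.$$
For $c$ in this range, $\psi(c)$ is positive and not an integer, and (\ref{EQ5}) gives $\psi(c)+\psi(p^n+p^{n-1}-1-c)=u$. Hence
\begin{equation}\label{EQ6}
w(Q,0)=d\quad\textup{and}\quad w(Q,j)+w(Q,u-j)=d.
\end{equation}

Let $\Sigma_Q\subset\Sigma$ be the stabilizer of $Q$ and let $m_Q$ be its order. It fixes a point above $Q$. As $m_Q\mid p-1$, it acts on the cotangent lines at that point and at $Q$ by the same character $\theta$. By \cite{S}, Ch.\ IV, Prop.\ 9, we have $\theta^{l_n}=\chi$ on $\Sigma_Q$. By (\ref{EQ5}), $l_n\equiv u\pmod{p-1}$, so $\theta^u=\chi$.

{\bf Step 2: the segments of $W$.} Let $\mathcal F_b$ be the kernel of $t^b$ on the direct image of $\Omega_X$ on $Y$. For $0\le b<p^s$, the map $t^b$ identifies $\mathcal F_{b+1}/\mathcal F_b$ with a sheaf $\Omega_Y(D_b)$ of rational differentials. The divisor $D_b$ is supported on the branch points, and its coefficient at $Q$ is
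$$\big\lceil\psi\bigl(p^n-1-\lfloor b/p^{s-n}\rfloor\bigr)\big\rceil .$$
For $n=s$ this is the local computation in the proof of \cite{BCK}, Prop.\ 4.1 (see also \cite{DV}, Prop.\ 11.4(1)). The general case follows because the completed stalk at $Q$ is induced from the inertia group, which is generated by $\tau^{p^{s-n}}=1+(\tau-1)^{p^{s-n}}$.

For $b<d$ we have $D_b>0$, so $H^1(Y,\Omega_Y(D_b))=0$. Hence $H^1(Y,\mathcal F_b)=0$ and $V_X^H\cap t^bV_X=H^0(Y,\Omega_Y(D_b))$ for $b<d$. Therefore, for $0<w<d$, the socles of the segments of length $w$ of $V_X$, or equivalently of $W$, form the $\Sigma$-module $\Omega_Y(D_{w-1})/\Omega_Y(D_w)$.

Let $z$ be a local parameter at $Q$ on which $\Sigma_Q$ acts by $\theta$. For $b<d$, the form $z^{-j-1}dz$ is a local section of $\Omega_Y(D_b)$ exactly when $b<w(Q,j)$. Its character is $\theta^{-j}$.

Let $\mathcal T$ be the set of triples $(Q,j,a)$, where $Q$ runs through representatives of the $\Sigma$-orbits of branch points, $0<j<u$, and $a\in\mathbb Z/m\mathbb Z$ satisfies $ua\equiv-j\pmod{m_Q}$. Inducing from $\Sigma_Q$ to $\Sigma$, we find that the segments of $W$ of length less than $d$ correspond to the triples with $0<w(Q,j)<d$. The segment of $(Q,j,a)$ has length $w(Q,j)$ and socle in degree $a$. So the indices $i$ with $0<b_i<d$ are in bijection with these triples, in such a way that
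\begin{equation}\label{EQ7}
(x_i-1,\,d-b_i)=\bigl(a,\,w(Q,j)\bigr).
\end{equation}
In particular, there is a central index as soon as $2j\equiv u\pmod{m_Q}$ and $\frac{m-1}2\le w(Q,j)\le\frac d2$ for some $Q$ and $j$.

{\bf Step 3: finding central indices.} If $u$ is even for some $Q$, then $j=u/2$ works by (\ref{EQ6}).

Suppose that $u$ is odd and $n\ge2$ for some $Q$. Then $u\ge pl_1>2m$, so $j:=\frac{u+m_Q}2$ satisfies $\frac u2<j<\frac{3u}4$. By (\ref{EQ6}), $w(Q,j)\le\frac d2$. For integers $0\le\delta<\frac m2$ we have $\delta<\frac p4$, and (\ref{EQ5}) gives
$$\psi(p^n-1-\delta)=u-\frac{l_n}{p^n}-\frac{\delta l_1}p\ge u-\frac up-\frac u{4p}\ge\frac{3u}4>j,$$
because $p\ge7$. So $w(Q,j)\ge\frac{m+1}2$, and again there is a central index.

{\bf Step 4: the remaining case.} Now $n=1$ and $u$ is odd for every $Q$. For $0<j<u$ we have $w:=w(Q,j)=p^{s-1}(p-1-\lfloor pj/u\rfloor)$. So the remainder $j'$ of $pj$ modulo $u$ satisfies $j'\equiv j+uw\pmod{p-1}$.

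For a triple in $\mathcal T$, let $\tilde a\in\mathbb Z/2m\mathbb Z$ be the unique lift of $a$ with $u\tilde a\equiv-j\pmod{2m_Q}$. The rules
$$(Q,j,\tilde a)\mapsto(Q,u-j,-1-\tilde a)\quad\textup{and}\quad(Q,j,\tilde a)\mapsto(Q,j',\tilde a-w)$$
define an involution and a permutation of $\mathcal T$. The permutation shows that the multisets $\{\tilde a\}$ and $\{\tilde a-w\}$ agree. They still agree after we discard the triples with $w\in\{0,d\}$.

Both $*$ and the involution of $\mathcal T$ act on the pairs (\ref{EQ7}) by $(a,w)\mapsto(-1-a,d-w)$. No pair that occurs is fixed, as there is no central index. So the bijection in (\ref{EQ7}) can be chosen to commute with the involutions. Put $\tilde x_i:=\tilde a+1$ if $0<b_i<d$. For the other indices, choose any lifts with $\tilde x_i+\tilde x_{i^*}=1$. These $\tilde x_i$ have the required properties.
\end{proof}

\section{Proof of Theorem \ref{T1}(2) and (3)}\label{S9}

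{\bf Proof of part (2).} We use induction on $s$. If $H$ acts freely, then the action of $G$ is tame. So it lifts to a curve over $R_0$, whose Hodge filtration has the required properties.

Otherwise $\pi$ is ramified. Let $\mathcal V'\subset M'_R$ be a $G$-stable Lagrangian lifting $V_{X'}$. By Lemma \ref{L5}(1), it is an $R$-direct summand of $M_R$. It is isotropic there, as $\pi^*$ multiplies the cup product by $p$. As $\pi_*$ is adjoint to $\pi^*$, its orthogonal complement in $M_R$ is $\mathcal V'^\perp=\{y\mid fy\in\mathcal V'\}$, and likewise modulo $\upsilon$. So
$$N:=\mathcal V'^\perp/\mathcal V'$$
is free over $R$, is killed by $f$, and has a perfect alternating $G$-invariant form.

We claim that $N$ is free over $R[t]/(f)$. By Lemma \ref{L5}(2), $M_k=E/K$ with $E$ free over $k[t]$ and $K\subset t^dE$. As $V_{X'}\subset t^dM_k$, we have $V_{X'}=K'/K$ with $K'\subset t^dE$. Thus $N_k=t^{-d}K'/K'$ is free over $k[t]/(t^d)$. The claim follows from Nakayama's lemma and a count of ranks.

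Now $W=V_X/V_{X'}$ is a $G$-stable Lagrangian in $N_k$. Lemma \ref{L2} gives $F$ and $\mathbf b$, and $\mathbf b$ is balanced by Lemma \ref{L4}. If $m$ is even, if $m=1$, or if there is a central index, we apply Proposition \ref{P2}. Otherwise Proposition \ref{P3} allows us to apply it with the divisor $2m$ of $p-1$ in place of $m$; a submodule that is graded modulo $2m$ is also graded modulo $m$. In all cases $W$ lifts to a $G$-stable Lagrangian in $N$. Its inverse image $\mathcal V\subset\mathcal V'^\perp$ is a $G$-stable Lagrangian of $M_R$ that lifts $V_X$.

We have $M_B\cong\mathcal V_B\oplus\mathcal V_B^\vee$, which gives the rank of $\mathcal V^\Delta$. If $m$ is even, each element of $H$ is conjugate in $G$ to its inverse. Then the character of $\mathcal V_B$ on $H$ is half that of $M$. The $p$-power cyclotomic polynomials are irreducible over $R_0$, so roots of unity of the same order have the same multiplicity as eigenvalues of $\tau$ on $M$, and hence on $\mathcal V$. Thus the $B[H]$-module $\mathcal V_B$ is defined over $\mathbb Q$.\qed

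\medskip
{\bf Proof of part (3).} Let $\mathfrak S:=R_0[[y]]$, with the Frobenius lift $\varphi$ given by $\varphi(y)=y^p$. Let $E$, with constant term $p$, generate the kernel of the map $\mathfrak S\to R$, $y\mapsto\upsilon$. A {\it window} is a triple $(P,Q,\Psi)$, where $P$ is a free $\mathfrak S$-module, $EP\subset Q\subset P$ is a submodule with $P/Q$ free over $R$, and $\Psi:\varphi^*Q\to P$ is an isomorphism.

We use the classification of Kisin and Vasiu--Zink in the form proved by Lau (\cite{La}, Thm.\ 1.1 and Sects.\ 2, 7, and 8). For $p$ odd, windows are equivalent to $p$-divisible groups over $R$, compatibly with duality, and reduction modulo $y$ gives the Dieudonn\'e module of the special fiber. An isomorphism of a window with its dual is a perfect pairing on $P$ for which $Q/EP$ is its own orthogonal complement and
\begin{equation}\label{EQ8}
\langle\Psi(1\otimes q),\Psi(1\otimes q')\rangle=\varphi\bigl(E^{-1}\langle q,q'\rangle\bigr)\quad\textup{for all } q,q'\in Q.
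\end{equation}

Let $J$ be the Jacobian of $X$. The Dieudonn\'e module of $J[p^\infty]$ is $(M,Q_0,\Psi_0)$, where $Q_0\subset M$ is the inverse image of $V_X$ and $\Psi_0$ is Frobenius divided by $p$. The polarization corresponds, up to sign, to the cup product.

Put $P:=M\otimes_{R_0}\mathfrak S$ and let $Q\subset P$ be the inverse image of the Lagrangian $\mathcal V\subset M_R$ of part (2). Then $Q$ is free and $G$-stable, and $E^{-1}\langle\,,\rangle$ is a perfect form on it. As $y$ is injective on $P/Q$, we have $Q/yQ=Q_0$. So, by means of $\Psi_0$, the graded pieces of the $y$-adic filtration of $\Hom_{\mathfrak S}(\varphi^*Q,P)$ are $G$-isomorphic to $\End_{R_0}(M)$.

By Lemma \ref{L6}, we can lift $\Psi_0$ successively modulo all powers of $y$ to a $G$-equivariant isomorphism $\Psi:\varphi^*Q\to P$. It satisfies (\ref{EQ8}) modulo $y$, and by ($\sharp$) we may assume that it satisfies (\ref{EQ8}). Thus $J[p^\infty]$ lifts to $R$ together with the action of $G$ and the isomorphism with its dual.

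By the Serre--Tate theorem, $J$ lifts to a formal abelian scheme $\mathcal A$ with an action of $G$ and a compatible isomorphism $\lambda:\mathcal A\to\mathcal A^\vee$ that lifts the polarization. The pullback of the Poincar\'e bundle by $(1,\lambda)$ is ample on $J$. So $\mathcal A$, $\lambda$, and the action are algebraic, by Grothendieck's existence theorem. By rigidity $\lambda$ is symmetric, and hence it is a principal polarization.\qed

\section{Examples}\label{S10}

\begin{ex}\normalfont\label{EX1}
Let $m\ge3$ divide $p-1$ and let $u>1$ be prime to $pm$ with $u\not\equiv-1\pmod m$. Let $X$ be the curve $y^p-y=x^u$. The automorphisms $(x,y)\mapsto(x,y+1)$ and $(x,y)\mapsto(\xi x,\xi^uy)$, with $\xi$ of order $m$, generate a group $G=C_p\rtimes_\chi C_m$ with $\chi$ faithful. The ramification jump at infinity is $u$. So the KGB obstruction does not vanish (\cite{O}, Prop.\ 5.9), and the action lifts to no $R$. By Theorem \ref{T1}(3), the principally polarized Jacobian nevertheless lifts equivariantly to $R_1$.
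\end{ex}

\begin{ex}\normalfont\label{EX2}
Let $\chi$ be non-trivial but not necessarily faithful, and let $X\to X/G$ be an HKG cover. Thus $Y\cong\mathbb P^1_k$, and $X\to Y$ is totally ramified over one point and \'etale elsewhere. We show that {\it $V_X$ has a lift with $\mathcal V^H=0$ if and only if $m\mid p^s-1$, and that it then has one over $R_{\min(s,2)}$.}

As $V_Y=0$, the module $V_X$ has no projective summand. Decompose it under $\Ker(\chi)$ as in \cite{DV}, Lem.\ 1.4, and apply Theorem \ref{T3} to each part. We find that the lift exists if and only if $V_X\otimes\chi\cong V_X$ as $\Sigma$-modules, that is, if and only if (\ref{EQ4}) vanishes for all $g\in\Sigma\setminus\Ker(\chi)$. Such a $g$ has two fixed points on $Y$, and so, as in Lemma \ref{L4}, two on $X$. If $\theta$ is its eigenvalue at the wildly ramified point, the other eigenvalue is $\theta^{-p^s}$. Then (\ref{EQ4}) equals
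$$\frac1{1-\theta}-\frac1{1-\theta^{p^s}} .$$
For $g=\sigma$ the order of $\theta$ is $m$, and the claim follows.

For the classical curve $y^p-y=x^2$ with $p\ge5$ and $m=2(p-1)$, the module $V_X$ has no lift at all. Indeed, $H$ acts non-trivially on it and its dimension is $\frac{p-1}2$, whereas on a lift $\tau$ would have at least $p-1$ distinct eigenvalues.
\end{ex}

\end{document}
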